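# The Low-Temperature Exponent of Random Ferromagnetic-Antiferromagnetic Spin-1/2 Chains Is Not Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalization group and Monte Carlo studies of the spin-1/2 Heisenberg chain with random ferromagnetic and antiferromagnetic couplings led to a scaling picture with a universal exponent $\alpha\approx0.21$. In this picture a segment of $L$ spins has a gap $L^{-z}$ with $z=1/(2\alpha)$, and the entropy vanishes as $T^{2\alpha}$ up to a logarithm. Spin-wave theory later suggested $z=3/2$. We prove that neither value is universal. Rare strings of singlets act as weak links. If a link of strength $\gamma$ occurs with probability at least $\gamma^{\mu}$, the gap is at most $L^{-1/2-1/\mu+o(1)}$. For bond densities that are bounded and positive near zero, the entropy is also at least $T^{\mu+o(1)}$, and one can always take $\mu<1$. For the box distribution used in the simulations we obtain $z>7/4$. For other regular distributions $\alpha$ is arbitrarily small. All estimates concern the full quantum Hamiltonian and involve no decimation or semiclassical approximation.

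## I. Introduction

Disorder can change the low-energy physics of a quantum spin chain completely. A basic example, motivated by the alloy Sr$_3$CuPt$_{1-x}$Ir$_x$O$_6$ [1], is the spin-1/2 chain

$$H=\sum_{i=1}^{L-1}J_i\,\mathbf S_i\cdot\mathbf S_{i+1}\tag{1}$$

with independent, identically distributed couplings that can be ferromagnetic (FM, $J_i<0$) or antiferromagnetic (AFM, $J_i>0$). We assume throughout that $0<|J_i|\le1$ and that both signs occur. We call the distribution *regular* if it has a bounded density that is bounded away from zero near $J=0$.

Westerberg, Furusaki, Sigrist and Lee [2] studied this chain with the real space renormalization group (RSRG). They concluded that all distributions that are not too singular flow to a single fixed point, with exponent $\alpha=0.22\pm0.01$. Frischmuth, Sigrist, Ammon and Troyer [3] simulated the box distribution, found $\alpha=0.21\pm0.02$, and took this as confirmation of universal scaling.

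Later work has not settled the question. Fava, Jacobsen and Nahum [4] found spin-glass order with $z=3/2$, that is $\alpha=1/3$, at large spin, and suggested that spin 1/2 is also ordered. The simulations of Li, Shao and Sandvik [5] instead indicate a critical state with exponents that depend on the distribution. All these conclusions rest on approximations or on finite samples.

Here we prove the following statements about (1).

1. **Universality fails.** There are regular distributions for which $\alpha$ is arbitrarily small, whether it is defined by the gap or by the entropy. For the gap, the same is true of distributions with only two coupling values.
2. **Every regular distribution has $z>3/2$.** The spin-wave value is not attained in this class.
3. **The box distribution of Ref. [3] has $z>7/4$.** Its gap exponent therefore satisfies $\alpha<2/7$.

Section II recalls the scaling predictions. Section III introduces the loop representation and the rare segments on which the argument rests. Section IV derives the results, and two appendices prove the central estimate.

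## II. Real space renormalization group and spin-wave predictions

Put $\tau_1=1$ and $\tau_{i+1}=-\mathrm{sgn}(J_i)\,\tau_i$. By the Lieb–Mattis theorem [6], the ground states of (1) form a single multiplet of total spin $|K|$, where

$$K=\tfrac12\sum_{i=1}^L\tau_i .$$

Typically $|K|\sim\sqrt L$. Let $\Delta_L$ be the gap above this multiplet. Let $\sigma(T)$ be the lower limit, as $L\to\infty$, of the disorder-averaged entropy per site. The predictions of Refs. [2,3] are

$$\Delta_L\sim L^{-z},\quad z=\frac1{2\alpha},\qquad\qquad \sigma(T)\sim T^{2\alpha}|\ln T| .\tag{2}$$

They are asserted, with the same $\alpha$, for every distribution less singular at the origin than about $|J|^{-0.7}$. In spin-wave theory [4,7], two halves of the chain carry spins of order $\sqrt L$ and are coupled with stiffness $1/L$. They precess with frequency $L^{-3/2}$.

The following heuristic shows how both predictions can fail. Couplings transmitted through a string of singlets multiply [8]. Exponentially rare strings therefore produce exponentially weak links, as in the Griffiths phase of dimerized chains [9]. If links weaker than $\gamma$ have density $\gamma^\mu$, the weakest link in the chain has strength $L^{-1/\mu}$, and the precession frequency falls to $L^{-1/2-1/\mu}$.

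Two things are needed to make this a proof. A singlet string must remain a weak link when it is embedded in a gapless environment about which nothing is known. And the factor $L^{-1/2}$ must be obtained without assuming that large spins form.

## III. Methods

### A. Loop representation

We use the representation of Tóth and of Aizenman and Nachtergaele [10,11]. Define

$$\mathcal L_i=2\tau_i\tau_{i+1}\,\mathbf S_i\cdot\mathbf S_{i+1}+\tfrac12 .$$

This is the exchange operator on an FM bond and twice the singlet projector on an AFM bond. Up to a constant, $H=-\frac12\sum_i|J_i|\mathcal L_i$.

Expanding $e^{-\beta H}$ places *links* on bond $i$ at Poisson rate $|J_i|/2$ in imaginary time. Orient the world line of site $i$ upward if $\tau_i=1$ and downward otherwise. At a link, a line jumps to the other site of the bond and continues along that site's orientation. This produces oriented loops. The following facts hold.

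- A configuration with $\mathcal N$ loops has weight $2^{\mathcal N}$ relative to the Poisson law.
- Each loop carries an independent fair color $\vartheta=\pm1$, and $S_i^z(t)=\tau_i\vartheta/2$, where $\vartheta$ is the color of the loop through $(i,t)$.
- Adding a link either splits one loop or merges two, so it changes the weight by a factor $2^{\pm1}$.

By the last fact and the Poisson insertion formula, factorial moments of link counts are bounded by those of Poisson processes with rates $|J_i|$. We write $\mathbb E$ for the loop expectation at fixed couplings.

For a cut between sites $c$ and $c+1$, put $\mathbf Q=\sum_{i\le c}\mathbf S_i$. Our basic quantity is the mean square spin transferred across the cut:

$$D(t)=\mathbb E\big[(Q^z(t)-Q^z(0))^2\big]
=2\langle (Q^z)^2\rangle_\beta-2\langle e^{tH}Q^ze^{-tH}Q^z\rangle_\beta .\tag{3}$$

### B. Singlet barriers

Consider $2k+1$ consecutive bonds, relabeled as

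$$y_0,\ J_1,\ y_1,\ J_2,\ \dots,\ J_k,\ y_k,\qquad x_i=|y_i| .$$

Let $k\ge2$, $0<\kappa\le1$, $0<\eta\le1$ and $0<\varepsilon\le1/2$. We call these bonds a *barrier* if

$$x_0,x_k\le\eta,\qquad J_i\ge2x_{i-1}+x_i+2\kappa\quad(1\le i\le k),\qquad
\prod_{i=1}^{k-1}\frac{x_i}{J_i-2\kappa}\le\varepsilon .\tag{4}$$

A barrier is thus a string of $k$ AFM dimers joined by weaker bonds of either sign. Its *time scale* and *leak rate* are

$$r=\frac1\kappa\ln\frac k\varepsilon,\qquad\qquad \gamma_B=\frac{120}{\kappa}\,\varepsilon\,e^{14\eta r}.\tag{5}$$

**Proposition 1.** *Place the cut on the bond $y_0$ of a barrier, and let $\gamma\ge\gamma_B$. If $7r\le t\le\beta/2$ and $\gamma t\le1$, then*

$$D(t)\le68\,\gamma t+4\eta r+8\eta^2r^2 ,\tag{6}$$

*whatever the length and couplings of the rest of the chain.*

The proof is given in Appendices A and B.

### C. Statistics of barriers

We say that a distribution satisfies **condition $B(\mu)$** if, for some fixed $\kappa$ and every small $\gamma$, one can choose $k,\eta,\varepsilon$ such that

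- $\gamma_B\le\gamma$ and $k+r=\gamma^{-o(1)}$;
- a given set of $2k+1$ consecutive bonds forms a barrier with probability at least $\gamma^{\mu+o(1)}$.

If also $\eta r\to0$ as $\gamma\to0$, we say that the condition holds *quietly*.

For regular distributions, the condition reduces to a finite-dimensional integral. Fix $n\ge1$ and $\xi,\kappa>0$, and consider a group of bonds $(J_1,y_1,\dots,J_n,y_n)$. Let $\mathcal A$ be the event that $x_i\le\xi$ and $J_i\ge2x_{i-1}+x_i+2\kappa$ for $1\le i\le n$, with the convention $x_0=\xi$. Writing an overline for the disorder average, put

$$R=\prod_{i=1}^n\frac{x_i}{J_i-2\kappa},\qquad\qquad \Lambda(s)=\overline{R^{-s}\,\mathbf 1_{\mathcal A}} .\tag{7}$$

**Lemma 2.** *If the distribution is regular and $\Lambda(s)>1$ for some $s\in(0,1)$, then $B(\mu)$ holds quietly for some $\mu<s$.*

*Proof.* Since the density is bounded, $\Lambda$ is finite and continuous on $(0,1)$. Choose $\mu<s$ with $\Lambda(\mu)>1$.

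Tilt the law of a group by $R^{-\mu}\mathbf 1_{\mathcal A}/\Lambda(\mu)$. Under the tilted law, $-\ln R$ has a finite mean $h>0$. Choose $\theta\in(0,h)$ with $e^{2\mu\theta}\le\Lambda(\mu)$.

Consider the event that $m$ consecutive groups all satisfy $\mathcal A$ and that the sum of their values of $-\ln R$ lies within $m\theta$ of $mh$. By the law of large numbers, for large $m$ its tilted probability is at least $1/2$. Its original probability is therefore at least

$$\tfrac12\Lambda(\mu)^me^{-\mu m(h+\theta)}\ \ge\ \tfrac12e^{-\mu m(h-\theta)} .$$

Take $m=\lceil\ln(1/\varepsilon)/(h-\theta)\rceil$. The event then has probability at least $c\,\varepsilon^\mu$, and on it the product of the $R$'s is at most $\varepsilon$.

Now set $\eta=(\ln\varepsilon)^{-2}$. Precede the groups by a bond of modulus at most $\eta$. Follow them by a bond $J\ge2\xi+\eta+2\kappa$ and another bond of modulus at most $\eta$. These requirements cost a factor of at least $c'\eta^2$, because $\mathcal A$ has positive probability and forces $J_1>2\xi+2\kappa$.

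The result is a barrier with $k=mn+1$. Both $k$ and $r$ are $O(\ln(1/\varepsilon))$, so $\eta r\to0$ and $\gamma_B=O(\varepsilon)$. ∎

## IV. Results

### A. Excitation gap

**Theorem 3.** *Under condition $B(\mu)$, for every $\delta>0$,*

$$\mathrm{Prob}\big(\Delta_L\le L^{-1/2-1/\mu+\delta}\big)\longrightarrow1\qquad(L\to\infty).$$

*Hence a gap exponent in (2) must satisfy*

$$z\ge\frac12+\frac1\mu,\qquad\qquad\alpha\le\frac{\mu}{2+\mu}.\tag{8}$$

The factor $L^{-1/2}$ comes from the following deterministic inequality, which replaces the assumption of large spins. Reversing all $\tau_i$ if necessary, take $K\ge0$. For a cut at $c$, put $K_1=\frac12\sum_{i\le c}\tau_i$ and $K_2=K-K_1$. Let $\psi$ be the ground state with $S^z_{\rm tot}=K$. Let $\Pi$ project onto the ground multiplet, and put $\Pi^\perp=1-\Pi$.

**Lemma 4.** *For any nonzero couplings and any cut,*

$$W:=\sum_{a=x,y,z}\|\Pi^\perp Q^a\psi\|^2\ \ge\ \tfrac18\min(|K_1|,|K_2|).$$

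*Proof.* Write $M=\langle\psi|Q^z|\psi\rangle$. We bound the longitudinal and transverse parts of $W$ separately.

*Longitudinal part.* By the Perron–Frobenius theorem, $\psi$ is the normalized limit of $e^{-\beta H/2}$ applied to the product state $S_i^z=\tau_i/2$. In the corresponding loop representation on the time interval $[-\beta/2,\beta/2]$, lines that reach the boundary have color $+1$. Closed loops have independent fair colors.

For a closed loop $\Gamma$, let $n_\Gamma$ be the sum of $\tau_i$ over the sites $i\le c$ at which $\Gamma$ crosses time zero. Then

$$Q^z(0)=K_1-\sum_{\Gamma:\ \vartheta_\Gamma=-1}n_\Gamma .$$

Given the links, this has mean $K_1-\frac12\sum_\Gamma n_\Gamma$ and variance $\frac14\sum_\Gamma n_\Gamma^2$. The $n_\Gamma$ are integers, so $n_\Gamma^2\ge|n_\Gamma|$. Averaging over the links and letting $\beta\to\infty$ gives

$$W\ \ge\ \|\Pi^\perp Q^z\psi\|^2=\mathrm{Var}_\psi(Q^z)\ \ge\ \tfrac12|K_1-M| .\tag{9}$$

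*Transverse part.* Suppose $K>0$. The commutator $[Q^+,Q^-]=2Q^z$ gives

$$\|Q^-\psi\|^2-\|Q^+\psi\|^2=2M .$$

Since $\psi$ has highest weight, $\Pi Q^+\psi=0$. Also $\|S^-_{\rm tot}\psi\|^2=2K$ and $\langle S^-_{\rm tot}\psi|Q^-\psi\rangle=2M$, so $\|\Pi Q^-\psi\|^2=2M^2/K$. Therefore

$$W\ \ge\ \tfrac12\Big|\,\|\Pi^\perp Q^-\psi\|^2-\|\Pi^\perp Q^+\psi\|^2\Big|=\frac{|M(K-M)|}{K}.\tag{10}$$

*Combination.* Let $K_*=\min(|K_1|,|K_2|)$, which we may assume positive. If $|K_1-M|\ge K_*/2$, then (9) suffices. This covers $K=0$, where $M=0$. Otherwise $|M|\ge|K_1|/2$ and $|K-M|\ge|K_2|/2$. Since $K\le2\max(|K_1|,|K_2|)$, inequality (10) gives $W\ge K_*/8$. ∎

*Proof of Theorem 3.* Fix a small $\delta'>0$ and set $\gamma=L^{-1/\mu+\delta'}$. The middle third of the chain contains $L^{1-o(1)}$ disjoint positions for a barrier. Each is a barrier, independently, with probability at least $L^{-1+\mu\delta'-o(1)}$. With probability tending to one, at least one barrier exists. Cut at the first one.

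Condition on the bonds of the middle third. Up to a sign and an additive constant, $K_1$ is then determined by the first third and $K_2$ by the last third. The signs $\tau_i$ form a symmetric two-state Markov chain with flip probability in $(0,1)$. Its central limit theorem gives $|K_1|,|K_2|\ge L^{1/2-\delta'}$ with probability tending to one, uniformly in the additive constants. On this event Lemma 4 gives $W\ge L^{1/2-\delta'}/8$.

Take $t=1/\gamma$ and let $\beta\to\infty$ in (3), at fixed $L$. The Gibbs state tends to the uniform mixture on the ground multiplet, whose energy we call $E_0$. Rotation invariance gives

$$\lim_{\beta\to\infty}D(t)=\tfrac23\sum_a\big\langle\psi\big|Q^a\big(1-e^{-t(H-E_0)}\big)Q^a\big|\psi\big\rangle\ \ge\ \tfrac23W\big(1-e^{-\Delta_L/\gamma}\big).$$

By Proposition 1, the left side is at most $L^{o(1)}$. Thus $\Delta_L\le\gamma L^{-1/2+\delta'+o(1)}$. Taking $\delta'<\delta/2$ completes the proof. ∎

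### B. Entropy and specific heat

**Theorem 5.** *If $B(\mu)$ holds quietly, then $\sigma(T)\ge T^{\mu+o(1)}$ as $T\to0$. Hence an entropy exponent in (2) must satisfy $\alpha\le\mu/2$.*

Since $\sigma$ is the integral of $C/T$, the specific heat $C$ cannot be $O(T^{\mu'})$ for any $\mu'>\mu$.

*Proof.* Let $D_0>0$ be a small absolute constant, fixed below. Take $\gamma=D_0T/68$ and $t=\beta/2$. For small $T$, Proposition 1 gives $D(\beta/2)\le D_0$ at the cut of every barrier.

Consider a block between two such cuts that contains an odd number of sites. The operators

$$X=\prod_{i\in\rm block}2S_i^x,\qquad Z=\prod_{i\in\rm block}2S_i^z$$

square to one and anticommute. They therefore generate a qubit factor $\mathfrak q$ of the block's Hilbert space. We show that this qubit is almost maximally mixed and almost uncorrelated with everything else.

The spin transferred across a cut is an integer, so it is nonzero with probability at most $D_0$. If it vanishes at both cuts, then $Z(0)=Z(\beta/2)$. For the Gibbs state $\rho$ this gives

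$$\mathrm{Tr}\big(\sqrt\rho\,Z\sqrt\rho\,Z\big)=\mathbb E[Z(0)Z(\beta/2)]\ge1-4D_0 .$$

By rotation invariance the same bound holds for the other two Pauli operators of $\mathfrak q$. For each of the three Pauli operators $U$,

$$\tfrac12\|\rho-U\rho U\|_1\le\|\sqrt\rho-U\sqrt\rho\,U\|_2\le\sqrt{8D_0}.$$

Averaging over the Pauli group replaces $\mathfrak q$ by an independent, maximally mixed qubit, whose conditional entropy is $\ln2$. The state $\rho$ is within trace distance $\sqrt{8D_0}$ of this average.

We now use the Alicki–Fannes–Winter inequality [12]. It states that the conditional entropies of a qubit in two states at trace distance at most $d$ differ by at most

$$2d\ln2+(1+d)\,h_2\!\Big(\frac d{1+d}\Big),$$

where $h_2$ is the binary entropy. The dimension of the conditioning system does not enter. For a sufficiently small $D_0$ we obtain $S(\mathfrak q\,|\,\text{rest})\ge\frac12\ln2$.

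Let $\mathfrak q_1,\dots,\mathfrak q_N$ belong to disjoint odd blocks, and let $\mathcal R$ be the complementary tensor factor. The chain rule and strong subadditivity give

$$S(\rho)=S(\mathcal R)+\sum_jS(\mathfrak q_j|\mathcal R\,\mathfrak q_1\cdots\mathfrak q_{j-1})\ \ge\ \sum_jS(\mathfrak q_j|\text{rest})\ \ge\ \frac N2\ln2 .$$

It remains to count odd blocks. Divide the bonds into consecutive sets of $2k+1$. Each set is a barrier, independently, with probability $p\ge T^{\mu+o(1)}$. The separation between successive barriers, counted in sets, is geometric and is odd with probability $1/(2-p)\ge1/2$. Since $2k+1$ is odd, an odd separation gives an odd block. Consequently

$$\sigma(T)\ge\frac{p\ln2}{4(2k+1)}\ge T^{\mu+o(1)} .\qquad∎$$

The use of anticommuting rotations on a half-integer spin is in the spirit of the Lieb–Schultz–Mattis argument [13].

### C. The box distribution

**Corollary 6.** *For couplings uniform on $[-1,1]$, condition $B(\mu)$ holds quietly with some $\mu<4/5$. In particular $\Delta_L\le L^{-7/4}$ with probability tending to one, and a gap exponent must satisfy $z>7/4$, or $\alpha<2/7$.*

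*Proof.* Take $s=4/5$ and $\xi=0.3$ in (7). By monotone convergence it suffices to show that $\Lambda(s)>1$ at $\kappa=0$ for some $n$.

Each $J_i$ has density $1/2$ and each $x_i$ is uniform on $[0,1]$. Integrating over the $J_i$ gives

$$\Lambda(4/5)=\Big(\frac{5\,\xi^{1/5}}{3.6}\Big)^{n}\Big\langle\prod_{i=1}^n\big[1-(2x_{i-1}+x_i)^{9/5}\big]\Big\rangle_* .$$

In the average $\langle\cdot\rangle_*$, the variables $x_1,\dots,x_n$ are independent with density proportional to $x^{-4/5}$ on $[0,\xi]$, and $x_0=\xi$. Then $\langle x\rangle_*=\xi/6$ and $\langle x^2\rangle_*=\xi^2/11$. For $i\ge2$, Jensen's inequality gives

$$\big\langle(2x_{i-1}+x_i)^{9/5}\big\rangle_*\le\big\langle(2x_{i-1}+x_i)^2\big\rangle_*^{9/10}=\Big(\frac{56}{99}\,\xi^2\Big)^{9/10}<0.069 .$$

Every factor in the product is positive and decreasing in the $x$'s. By Harris's inequality [14], the average of the product is at least the product of the averages. The first factor is at least $1-0.9^{9/5}>0.17$, and $5\xi^{1/5}/3.6>1.091$. Therefore

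$$\Lambda(4/5)>0.17\,(1.091\times0.931)^{n-1}>0.17\,(1.015)^{n-1}.$$

This exceeds one for large $n$. Apply Lemma 2 and Theorem 3. ∎

### D. Dependence on the distribution

**Corollary 7.** *Every regular distribution satisfies $B(\mu)$ quietly with some $\mu<1$. Hence $z>3/2$.*

*Proof.* Choose $j>0$ with $\mathrm{Prob}(J\ge j)>0$. Take $n=1$, $\xi=j/4$ and $\kappa=j/8$. Then $\mathcal A$ contains the event $\{J_1\ge j,\ x_1\le\xi\}$. The density is bounded below near zero, so $\Lambda(s)\ge c/(1-s)$. This exceeds one for $s$ close to one. ∎

**Corollary 8 (failure of universality).**

*(a) Let the distribution be the equal mixture of the uniform distributions on $[-1,1]$ and $[-\delta,\delta]$, with $\delta<1/16$. Then $B(\mu)$ holds quietly for every $\mu$ with*

$$\frac{\ln16}{\ln(1/\delta)}<\mu<1 .$$

*For $\delta=10^{-3}$ it holds quietly with some $\mu<1/3$. In that case $\Delta_L\le L^{-7/2}$ with probability tending to one, and $\sigma(T)\ge T^{1/3}$ for all small $T$.*

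*(b) Let $J=1$ or $J=-\delta$ with equal probability, where $\delta<1/56$. Then $B(\mu)$ holds with*

$$\mu=\frac{\ln4}{(1-56\delta)\ln(1/(2\delta))} .$$

*For $\delta=1/200$ this gives $\alpha<0.18$ for the gap exponent.*

*Proof.* (a) Take $n=1$ and $\xi=\delta$. The density of $J$ is at least $1/4$ on $[0,1]$, and that of $x$ is at least $1/(2\delta)$ on $[0,\delta]$. Restricting to $J\ge3\delta+2\kappa$ and letting $\kappa\to0$ gives

$$\lim_{\kappa\to0}\Lambda(s)\ \ge\ \frac{1-(3\delta)^{1+s}}{8(1-s^2)}\,\delta^{-s}\ \ge\ \frac{\delta^{-s}}{16}.$$

For $\delta=10^{-3}$ and $s=1/3$, the middle expression exceeds $1.4$. Apply Lemma 2 and Theorems 3 and 5.

(b) Use the alternating string with all $J_i=1$ and all $y_i=-\delta$. It has probability $2^{-(2k+1)}$. It is a barrier with $\kappa=1/4$, $\eta=\delta$ and $\varepsilon=(2\delta)^{k-1}$. By (5),

$$\gamma_B=480\,k^{56\delta}\,\varepsilon^{1-56\delta}.$$

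For given $\gamma$, take the smallest $k$ with $\gamma_B\le\gamma$. This yields the stated $\mu$. For $\delta=1/200$ we have $\mu<0.42$, and (8) applies. ∎

Both families lie in the universality class proposed in Refs. [2,3]. The first has a bounded density, and the second has no couplings near zero. In both, the bound on $\alpha$ tends to zero with $\delta$.

For example (a) with $\delta=10^{-3}$, the gap requires $\alpha\le1/7$ and the entropy requires $\alpha\le1/6$. Each bound separately excludes $\alpha=0.21\pm0.02$.

The weight of the narrow component need not be large. Mix any regular distribution with the uniform distribution on $[-\delta,\delta]$, giving the latter an arbitrarily small fixed weight. The same computation gives $\Lambda(s)\ge c\,\delta^{-s}$ for small $\delta$, so again $\alpha\to0$ as $\delta\to0$.

## V. Conclusions and Summary

The random FM-AFM spin-1/2 chain has no universal low-temperature exponent. Singlet strings generate a power-law tail of weak links even when the bare distribution is bounded or vanishes near zero. The exponent of this tail depends on the distribution, and it bounds the gap from above and the entropy from below. This disproves the universality asserted in Refs. [2,3]. It also gives a rigorous mechanism for distribution-dependent exponents of the kind reported numerically in Ref. [5], and it excludes $z=3/2$ for every regular distribution at spin 1/2.

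The bounds are one-sided. For the box distribution, $\alpha<2/7$ is compatible with the measured value $0.21\pm0.02$. That value may well be correct for this particular distribution. Equality in (8) would then correspond to $\mu\approx0.53$, whereas our estimate, which counts only strings of dimers, gives $\mu<4/5$.

We have not proved a matching lower bound on the gap, and Theorem 5 does not include the large-spin factor present in Theorem 3. Our criterion does not cover the $\pm J$ chain with equal magnitudes. The results also leave open whether the ground state has long-range order.

## Appendix A: Decay of connections inside a barrier

Let $(a_i,b_i)$ be the left and right sites of the dimer with coupling $J_i$. Fix a time window containing $[t_0-3r,t_0+3r]$. Freeze all links except those on the bonds of the barrier during this window. Suppose that the end bonds $y_0$ and $y_k$ carry no links during the window.

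Denote the resulting law of the remaining links by $\mathbb P_0$. It is the Poisson law reweighted by $2^{\mathcal N}$, with the frozen links included in the loop count. Put $O=(a_1,t_0)$ and

$$g_u(t)=\mathbb P_0\big((u,t)\text{ lies on the loop through }O\big).$$

**Lemma A.** *Uniformly in the frozen links,*

$$\int_{|t-t_0|\le r}g_{b_k}(t)\,dt\le\frac{8\varepsilon}\kappa,\tag{A1}$$

$$\mathbb P_0\big(\text{the line started at }O\text{ reaches time distance }r\big)\le22\,\varepsilon .\tag{A2}$$

The proof rests on a local inequality similar in spirit to the Simon–Lieb inequality [15].

**Step 1: an identity for one dimer.** Consider a dimer $(a,b)$ with coupling $J$. Let $v$ be the outer neighbor of $a$ and $w$ that of $b$, with bond moduli $x$ and $y$. For the end bonds, the modulus is taken to be zero in this step. Choose the direction of time so that $a$ is oriented upward.

Insert a test link on $(a,b)$ at time $t$. It creates a lower U-turn, leading from $a$ to $b$, and an upper U-turn, leading from $b$ to $a$. Let $\delta\mathcal N$ be the change in the number of loops. Define

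$$\varphi_\mp(t)=\mathbb E_0\big[2^{\delta\mathcal N}\,\mathbf 1\{\text{the lower (upper) U-turn is on the loop of }O\}\big].$$

If both $(a,t)$ and $(b,t)$ are on the loop of $O$, the test link splits that loop. The weight is $2$, and exactly one U-turn stays with $O$. If exactly one of the two points is on that loop, the link merges two loops. The weight is $1/2$, and both U-turns are with $O$. If neither point is on it, there is no contribution. Hence

$$\varphi_-+\varphi_+=g_a+g_b\le2 .\tag{A3}$$

Now move the test link from $t$ to $t+dt$. To first order, the result changes only if one random link touching $a$ or $b$ lies in between. By the Poisson insertion formula, each such bond contributes its rate times a difference of two terms: the random link just below the test link, minus the random link just above it.

A second link on $(a,b)$ creates a small closed loop, of weight $2$, that does not contain $O$. If it lies below the test link, the lower U-turn belongs to this small loop. If it lies above, $\varphi_-$ is doubled. The contribution to $d\varphi_-/dt$ is therefore $-J\varphi_-$. In the same way, the contribution to $d\varphi_+/dt$ is $+J\varphi_+$.

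Next take a link on $(v,a)$. Together with the test link it sends the three incoming lines at $v,a,b$ to outgoing lines by a permutation. For either sign of the bond, this permutation is

$$\begin{aligned}
\varrho_1&:\ v\to b,\ \ b\to a,\ \ a\to v&&\text{(random link below)},\\
\varrho_2&:\ v\to a,\ \ a\to b,\ \ b\to v&&\text{(random link above)}.
\end{aligned}$$

Let $[\varrho;u]$ be $2^{\delta\mathcal N}$ times the indicator that, after inserting $\varrho$, the line entering at $u$ is on the loop of $O$. The lower U-turn belongs to the line entering at $v$ for $\varrho_1$, and at $a$ for $\varrho_2$. The upper U-turn belongs to the line entering at $b$ in both cases.

With $\Theta=\varphi_+-\varphi_-$, we obtain for $t\ne t_0$

$$\frac{d\Theta}{dt}=J(g_a+g_b)-\frac x2\,\mathbb E_0B_v-\frac y2\,\mathbb E_0B_w,\tag{A4}$$

where

$$B_v=[\varrho_1;v]-[\varrho_1;b]+[\varrho_2;b]-[\varrho_2;a].$$

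The term $B_w$ is obtained by replacing $v$ with $w$ and exchanging $a$ with $b$. Indeed, this exchange combined with time reversal leaves $d\Theta/dt$ unchanged.

**Step 2: a pointwise bound.** Before the insertion, let $\pi(u)$ be the next of the three points $v,a,b$ at time $t$ that the oriented loop visits after leaving $u$. If the loop of $O$ misses all three points, then $B_v=0$. Otherwise let $j$ be the first of them visited after $O$.

After the insertion, the loops through these points are the cycles of $\pi\circ\varrho$. Thus $\delta\mathcal N$ is the number of cycles of $\pi\circ\varrho$ minus that of $\pi$. The line entering at $u$ is on the loop of $O$ exactly when $u$ and $j$ share a cycle of $\pi\circ\varrho$. This gives the following values of $B_v$.

| $\pi$ | $j=v$ | $j=a$ | $j=b$ |
|---|---|---|---|
| identity | $0$ | $0$ | $0$ |
| $(a\,b)$ | $2$ | $0$ | $0$ |
| $(v\,a)$ | $0$ | $0$ | $0$ |
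| $(v\,b)$ | $0$ | $-2$ | $0$ |
| $\varrho_1$ | $0$ | $-4$ | $4$ |
| $\varrho_2$ | $4$ | $0$ | $-4$ |

The entry $2$ occurs only when $v$ is on the loop of $O$. The entry $4$ occurs only when all three points are on it. Therefore $\mathbb E_0B_v\le2g_v+2g_a$. For the same reason, $\mathbb E_0B_w\le2g_w+2g_a$.

Substituting in (A4) gives, for dimer $i$,

$$J_i\,g_{b_i}+(J_i-x_{i-1}-x_i)\,g_{a_i}\ \le\ x_{i-1}\,g_{b_{i-1}}+x_i\,g_{a_{i+1}}+\frac{d\Theta_i}{dt}.\tag{A5}$$

Here $g_{b_0}=g_{a_{k+1}}=0$ by convention. By (A3),

$$|\Theta_i|\le G_i:=g_{a_i}+g_{b_i}\le2 .$$

Only $\Theta_1$ can jump at $t_0$, because $O$ lies on the first dimer.

**Step 3: summation.** By (4), we can choose numbers $q_i$ with

$$\frac{x_i}{J_i-2\kappa}\le q_i\le1,\qquad\prod_{i=1}^{k-1}q_i=\varepsilon .$$

Put $u_1=1$ and $u_{i+1}=u_i/q_i$, so that $1=u_1\le\dots\le u_k=1/\varepsilon$. Define the time weight

$$\zeta(t)=\exp\Big[\kappa\big(r-\big||t-t_0|-r\big|\big)\Big].$$

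It satisfies $|\zeta'|=\kappa\zeta$ almost everywhere, $\zeta(t_0)=1$, and $\zeta(t_0\pm3r)=\varepsilon/k$.

Multiply (A5) by $u_i\zeta$, sum over $i$, and integrate over $|t-t_0|\le3r$. Integration by parts bounds the derivative terms by

$$\kappa\sum_iu_i\int\zeta\,G_i\,dt+4+4 .$$

The first constant bounds the jump of $\Theta_1$. The second bounds the two endpoint terms, since $\sum_iu_i\le k/\varepsilon$.

Move all terms containing $g$ to the left. The coefficients of $\int\zeta g_{b_i}$ and $\int\zeta g_{a_i}$ are, respectively,

$$(J_i-\kappa)u_i-x_iu_{i+1}\ge\kappa u_i,$$

$$(J_i-x_{i-1}-x_i-\kappa)u_i-x_{i-1}u_{i-1}\ge\kappa u_i ,$$

with $u_0=u_{k+1}=0$. The first inequality follows from the choice of $q_i$. The second follows from (4) and $u_{i-1}\le u_i$. Hence

$$\sum_iu_i\int\zeta\,G_i\,dt\le\frac8\kappa .\tag{A6}$$

The term $i=k$ gives (A1), since $\zeta\ge1$ for $|t-t_0|\le r$.

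For (A2), note that $r\ge1/\kappa$. A line reaching time distance $r$ occupies some site of the barrier at every time in an interval of length $1/\kappa$ on which $\zeta\ge e^{\kappa r-1}=k/(e\varepsilon)$. By (A6), this has probability at most $8e\varepsilon/k\le22\varepsilon$. ∎

## Appendix B: Bound for the transferred spin

We now prove Proposition 1.

**Step 1: matching entries and exits.** At each link on the bond $y_0$, one oriented line enters the barrier and one leaves it. Call their colors $\vartheta_{\rm in}$ and $\vartheta_{\rm out}$. For either sign of $y_0$ and either orientation of its sites, $Q^z$ changes at this link by $(\vartheta_{\rm out}-\vartheta_{\rm in})/2$.

Call the link *tame* if the entering line next leaves the barrier through $y_0$, and does so before reaching time distance $r$. Let $Y$ be the number of non-tame links on $y_0$ in $(0,t)$. Let $N$ be the number of all links on $y_0$ in $(0,r)\cup(t-r,t)$.

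Each tame entry in $(r,t-r)$ is matched with a distinct exit of the same color in $(0,t)$. At most $Y+N$ entries remain unmatched, and equally many exits. Therefore

$$|Q^z(t)-Q^z(0)|\le Y+N .\tag{B1}$$

The factorial moment bound of Section III A gives

$$\mathbb EN^2\le2\eta r+4\eta^2r^2 .\tag{B2}$$

**Step 2: one time slot.** Cover $(0,t)$ by $m_*=\lceil t/r\rceil\le2t/r$ slots of length $r$. Let $Y_m$ count the non-tame links in slot $m$. Enlarge this slot by $3r$ on both sides, to a window of length $7r$. Then $Y_m$ is determined by the links on the barrier's bonds in that window. Condition on all other links.

Let $n$ be the number of links on the two end bonds in the window. Its mean $\lambda$ under the unweighted Poisson law is at most $7\eta r$. Deleting these links changes the weight by a factor between $2^{-n}$ and $2^n$.

Compare the conditional law with the product of $\mathbb P_0$ and the unweighted Poisson law on the end bonds. The Poisson mean of $2^{-n}$ is $e^{-\lambda/2}$, so the relative density is at most $2^ne^{\lambda/2}$. Multiplying a Poisson law by $2^n$ doubles its rates and gives total mass $e^\lambda$.

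Conditional expectations of nonnegative quantities are therefore at most $e^{3\lambda/2}$ times their values under the following product law. The interior links follow $\mathbb P_0$. The end links are independent of them, with rates $x_0,x_k\le\eta$.

A line entering at time $t_0$ follows the $\mathbb P_0$-loop through $(a_1,t_0)$ until it meets an end link. If the entry is not tame, one of two things happens:

- this loop reaches time distance $r$; or
- it passes through $(b_k,t')$, where $t'$ is the time of a link on $y_k$ and $|t'-t_0|\le r$.

Use $Y_m^2\le nY_m$ and apply the insertion formula to the one or two distinguished end links. The other end links have mean number $2\lambda$. Lemma A then gives

$$\mathbb E[Y_m^2\mid\text{other links}]\le e^{3\lambda/2}(2+2\lambda)\,\eta r\Big(22\varepsilon+\frac{8\eta\varepsilon}\kappa\Big)\le\frac{120}\kappa\,\varepsilon\,r\,e^{2\lambda}\le\gamma r .\tag{B3}$$

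Here we used $2+2\lambda\le4e^{\lambda/2}$, $\eta\le1$, $\kappa\le1$ and the definition (5). Since $Y_m$ is a nonnegative integer, its conditional mean obeys the same bound.

**Step 3: summing the slots.** The windows together cover a time of at most $t+7r\le\beta$, so they do not wrap around the time circle.

If $|m-m'|>7$, the two windows are disjoint. Conditioning as in Step 2 then gives $\mathbb E[Y_mY_{m'}]\le(\gamma r)^2$. For the remaining pairs, the Cauchy–Schwarz inequality gives $\mathbb E[Y_mY_{m'}]\le\gamma r$. Since $\gamma t\le1$,

$$\mathbb EY^2\le15\,m_*\gamma r+(m_*\gamma r)^2\le30\gamma t+4\gamma^2t^2\le34\gamma t .$$

Finally, (B1) gives $D(t)\le2\mathbb EY^2+2\mathbb EN^2$. Together with (B2), this is (6). ∎
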